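# A short proof of the Bathia–Yao–Ziegelmann theorem on the dimension of curve time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathia, Yao and Ziegelmann estimate the dimension of a noisy curve time series from the spectrum of an operator built from lagged autocovariances. Their main theorem gives the rate $n^{-1/2}$ for this operator, its nonzero eigenvalues and its eigenfunctions, and the faster rate $n^{-1}$ for its zero eigenvalues. We prove the whole theorem in about a page, from the variance of an ordinary average and elementary linear algebra. The proof uses no $V$-statistics or eigenvalue expansions and quotes no perturbation theorem. It needs a weaker mixing condition and covers an estimated mean. It also avoids an estimate in the original proof that we show to be false.

## 1. The theorem

Let $H=L^2(\mathcal I)$, where $\mathcal I$ is a compact interval. We identify a kernel with its integral operator. We write $\|\cdot\|$ for vector and operator norms, and $\|\cdot\|_{\mathcal S}$ for the Hilbert–Schmidt norm. Put $(f\otimes g)(u,v)=f(u)g(v)$, so that $\|f\otimes g\|_{\mathcal S}=\|f\|\,\|g\|$.

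The model of [1] is
$$Y_t=X_t+\varepsilon_t ,$$
where $X_t$ and $\varepsilon_t$ are square-integrable random elements of $H$. The noise $\varepsilon_t$ is centred and uncorrelated across time. The mean $\mu=EX_t$ and the autocovariances
$$M_k=E[(X_t-\mu)\otimes(X_{t+k}-\mu)]$$
do not depend on $t$. The signal $X_t-\mu$ lies almost surely in the *dynamic space* $\mathcal M=\operatorname{ran}M_0$, which has finite dimension $d\ge1$.

Fix $p\ge1$. Given $Y_1,\dots,Y_n$, put $N=n-p$ and
$$\widehat M_k=\frac1N\sum_{t=1}^N(Y_t-\bar Y)\otimes(Y_{t+k}-\bar Y),\qquad
K=\sum_{k=1}^pM_kM_k^*,\qquad \widehat K=\sum_{k=1}^p\widehat M_k\widehat M_k^* .$$
Here $\bar Y$ may be either the sample mean or, as in the proofs in [1], the true mean $\mu$.

Both $K$ and $\widehat K$ are nonnegative and have finite rank. Let $(\psi_j)_{j\ge1}$ and $(\widehat\psi_j)_{j\ge1}$ be any orthonormal eigenbases for them, with nonincreasing eigenvalues $\theta_j$ and $\widehat\theta_j$. For $j\le d$, choose signs so that $\langle\psi_j,\widehat\psi_j\rangle\ge0$.

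The $\psi$-mixing coefficient $\psi(l)$ is the least constant such that
$$|P(F\cap G)-P(F)P(G)|\le\psi(l)P(F)P(G)\tag{1}$$
for all $F\in\sigma(Y_t:t\le0)$ and $G\in\sigma(Y_t:t\ge l)$. We assume:

- **C1′.** $(Y_t)$ is strictly stationary and $\Psi:=\sum_{l\ge1}\psi(l)<\infty$.
- **C2.** $E\|Y_0\|^4<\infty$.
- **C3.** $\theta_1>\dots>\theta_d>0=\theta_{d+1}=\cdots$.
- **C4.** $X_s$ and $\varepsilon_t$ are uncorrelated for all $s,t$.

Conditions C2–C4 are those of [1]. Condition C1 of [1] requires $\sum_l l\,\psi(l)^{1/2}<\infty$, and so implies C1′.

**Theorem** ([1, Theorem 1], with C1′ in place of C1). *Under these conditions $\ker K=\mathcal M^\perp$, so $(\psi_i)_{i>d}$ is an arbitrary orthonormal basis of $\mathcal M^\perp$. As $n\to\infty$:*

*(i) $\|\widehat K-K\|_{\mathcal S}=O_p(n^{-1/2})$.*

*(ii) For $j\le d$, $\ |\widehat\theta_j-\theta_j|=O_p(n^{-1/2})$ and $\|\widehat\psi_j-\psi_j\|=O_p(n^{-1/2})$.*

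*(iii) For $j>d$, $\ \widehat\theta_j=O_p(n^{-1})$.*

*(iv) For $j>d$, with $f_j=\sum_{i>d}\langle\psi_i,\widehat\psi_j\rangle\psi_i$,*
$$\Big\|\sum_{i\le d}\langle\psi_i,\widehat\psi_j\rangle\psi_i\Big\|=\|\widehat\psi_j-f_j\|=O_p(n^{-1/2}).$$

## 2. Previous proofs and what is new

**Previous proofs.** The proof in [1] treats $\widehat K$ as a Hilbert-space-valued $V$-statistic. Part (i) uses a Hoeffding decomposition and an extension of Sen's moment bound for dependent data [9]. Part (ii) quotes two perturbation lemmas of Bosq [2]. For (iii), each of the $d$ leading eigenvalues is expanded with remainder $O_p(n^{-1})$. These expansions are subtracted from a trace identity, and a further $V$-statistic estimate is applied. Part (iv) has a separate argument.

The later versions of the full theorem that I know of rely on this proof. Horta and Ziegelmann [6, Theorem 2] state it in a general separable Hilbert space, and Lam and Yao [7, Proposition 1] state a vector version. Both refer to [1] for the proof. Fonseca and Pinheiro [5] reuse its $V$-statistic lemma for wavelet estimators.

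There are also related results in other settings. For vectors of growing dimension, Lam and Yao [7] obtain fast rates by perturbing invariant subspaces and then expanding. Otto and Salish [8, Theorem 1] prove root-$n$ rates for the autocovariances and the analogues of (i) and (ii), with an estimated mean and different dependence assumptions. For the zero eigenvalues their theorem gives only $O_p(n^{-1/2})$.

**What is new.** The contribution is a shorter, self-contained proof of all four parts. It rests on three simplifications.

1. Probability enters only through the averages $\widehat M_k$. Nothing about $V$-statistics is needed, even for the fast rate.
2. We compare the *square roots* of the eigenvalues. Each has error $O_p(n^{-1/2})$, by the triangle inequality. Squaring gives both (iii) and the eigenvalue part of (ii). Thus (iii), the longest part of the original proof, needs no argument of its own and no information about eigenfunctions.
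3. A single inequality gives both (iv) and the eigenfunction part of (ii).

The proof also weakens C1 to C1′, treats the sample mean explicitly, and gives bounds uniform in $j$. Section 4 derives the other two theorems of [1], one of them with a sharp threshold condition. It also gives a counterexample to the key estimate in the original proof of (iii).

**Credit.** The ingredients are classical, and each is proved below where it is used. The lemma is the usual covariance bound for $\psi$-mixing sequences. Step 3 is Weyl's dimension-counting argument [11], applied to singular values. Step 4 is the residual argument behind the Davis–Kahan theorem; compare [2, Lemma 4.3] and [12]. For matrices of fixed size, the behaviour of the vanishing singular values of a root-$n$ consistent estimator is well known from rank testing [3, 10].

## 3. Proof of the theorem

**Lemma.** *Assume C1′. Let $Z_t=f(Y_t,\dots,Y_{t+k})$, where $f$ is measurable with values in a separable Hilbert space, and suppose $E\|Z_0\|^2<\infty$. Then for all $m\ge1$,*
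$$E\Big\|\frac1m\sum_{t=1}^mZ_t-EZ_0\Big\|^2\le\frac{2k+1+2\Psi}{m}\,E\|Z_0\|^2 .$$

*Proof.* Let $U=\sum_a u_a1_{F_a}$ and $V=\sum_b v_b1_{G_b}$, where $(F_a)$ and $(G_b)$ are finite partitions into events as in (1). Then
$$|E\langle U,V\rangle-\langle EU,EV\rangle|
=\Big|\sum_{a,b}\langle u_a,v_b\rangle\{P(F_a\cap G_b)-P(F_a)P(G_b)\}\Big|
\le\psi(l)\,E\|U\|\,E\|V\| .$$
By approximation in $L^2$, this bound holds for all square-integrable $U$ and $V$ measurable with respect to the two $\sigma$-fields.

We may assume $EZ_0=0$, since centring does not increase the second moment. By stationarity, the bound above gives $|E\langle Z_s,Z_t\rangle|\le\psi(|t-s|-k)\,E\|Z_0\|^2$ when $|t-s|>k$. When $|t-s|\le k$, Cauchy–Schwarz gives $|E\langle Z_s,Z_t\rangle|\le E\|Z_0\|^2$. Sum over $1\le s,t\le m$ and divide by $m^2$. ∎

We first identify the kernel of $K$. Each $M_k$ has range in $\mathcal M$, and hence so does $K$. By C3, $K$ has rank $d=\dim\mathcal M$. Therefore $\operatorname{ran}K=\mathcal M$ and $\ker K=\mathcal M^\perp$.

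**Step 1: the autocovariances.** We claim that
$$\delta:=\Big(\sum_{k=1}^p\|\widehat M_k-M_k\|_{\mathcal S}^2\Big)^{1/2}=O_p(n^{-1/2}).\tag{2}$$
Put $W_t=Y_t-\mu$, $\ w=\bar Y-\mu$ and $a_k=N^{-1}\sum_{t=1}^NW_{t+k}$. Then
$$\widehat M_k-M_k=\Big(\frac1N\sum_{t=1}^NW_t\otimes W_{t+k}-M_k\Big)-a_0\otimes w-w\otimes a_k+w\otimes w .$$
For $k\ge1$, C4 and the whiteness of the noise give $E[W_t\otimes W_{t+k}]=M_k$. By Cauchy–Schwarz and C2, $E\|W_t\otimes W_{t+k}\|_{\mathcal S}^2\le E\|W_0\|^4<\infty$. The lemma and Markov's inequality therefore show that the bracketed term, $a_0$, $a_k$ and $w$ all have norm $O_p(n^{-1/2})$. This proves (2).

The rest of the proof is deterministic.

**Step 2: the operator.** Define $B,\widehat B:H\to H^p$ by
$$Bx=(M_1^*x,\dots,M_p^*x),\qquad \widehat Bx=(\widehat M_1^*x,\dots,\widehat M_p^*x).$$
Then $K=B^*B$, $\ \widehat K=\widehat B^*\widehat B$, $\ \|B\|=\sqrt{\theta_1}$, and $\|\widehat B-B\|\le\|\widehat B-B\|_{\mathcal S}=\delta$. Since $\widehat K-K=\widehat B^*(\widehat B-B)+(\widehat B-B)^*B$,
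$$\|\widehat K-K\|_{\mathcal S}\le\eta:=\delta\,(2\sqrt{\theta_1}+\delta)=O_p(n^{-1/2}).\tag{3}$$
This is (i).

**Step 3: all eigenvalues.** Fix $j\ge1$. The $j$-dimensional space $\operatorname{span}(\widehat\psi_1,\dots,\widehat\psi_j)$ contains a unit vector $x$ orthogonal to the $j-1$ vectors $\psi_1,\dots,\psi_{j-1}$. This vector satisfies $\langle x,\widehat Kx\rangle\ge\widehat\theta_j$ and $\langle x,Kx\rangle\le\theta_j$. Hence
$$\sqrt{\widehat\theta_j}\le\|\widehat Bx\|\le\|Bx\|+\delta\le\sqrt{\theta_j}+\delta .$$
Exchanging the roles of $B$ and $\widehat B$ gives $\big|\sqrt{\widehat\theta_j}-\sqrt{\theta_j}\big|\le\delta$, and so
$$|\widehat\theta_j-\theta_j|\le\delta\,(2\sqrt{\theta_j}+\delta)\le\eta .\tag{4}$$
For $j\le d$ this is the eigenvalue part of (ii). For $j>d$ we have $\theta_j=0$, so the first inequality reads $\widehat\theta_j\le\delta^2=O_p(n^{-1})$. This is (iii).

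**Step 4: all eigenfunctions.** Let $\gamma=\min_{1\le i\le d}(\theta_i-\theta_{i+1})>0$. By (3) and (4), the vector
$$(K-\theta_j)\widehat\psi_j=(K-\widehat K)\widehat\psi_j+(\widehat\theta_j-\theta_j)\widehat\psi_j$$
has norm at most $2\eta$. Its coefficient on $\psi_i$ is $(\theta_i-\theta_j)\langle\psi_i,\widehat\psi_j\rangle$. Therefore
$$\sum_{i:\ \theta_i\ne\theta_j}\langle\psi_i,\widehat\psi_j\rangle^2\le\frac{4\eta^2}{\gamma^2}=O_p(n^{-1}).\tag{5}$$

For $j>d$, the sum runs over $i\le d$. It is the squared norm of $\widehat\psi_j-f_j=\sum_{i\le d}\langle\psi_i,\widehat\psi_j\rangle\psi_i$, which proves (iv).

For $j\le d$, the sum runs over $i\ne j$. It equals $1-c^2$, where $c=\langle\psi_j,\widehat\psi_j\rangle\in[0,1]$. Since
$$\|\widehat\psi_j-\psi_j\|^2=2(1-c)\le2(1-c^2),$$
this proves the rest of (ii). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

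### 4.1 The other two theorems of [1]

Let $\widetilde{\mathcal M}=\operatorname{span}(\widehat\psi_1,\dots,\widehat\psi_d)$, and let $\epsilon_n>0$. The subspace distance and the dimension estimator of [1] are given by
$$D(\widetilde{\mathcal M},\mathcal M)^2=1-\frac1d\sum_{i,j\le d}\langle\psi_i,\widehat\psi_j\rangle^2,\qquad \widehat d=\#\{j:\widehat\theta_j\ge\epsilon_n\}.$$

**Corollary.** *Under the conditions of the theorem, $D(\widetilde{\mathcal M},\mathcal M)=O_p(n^{-1/2})$. If $\epsilon_n\to0$ and $n\epsilon_n\to\infty$, then $P(\widehat d=d)\to1$.*

*Proof.* By (5),
$$D^2\le \frac1d\sum_{j\le d}\big(1-\langle\psi_j,\widehat\psi_j\rangle^2\big)\le\frac{4\eta^2}{\gamma^2}.$$
By (4), $\widehat d=d$ whenever $\delta^2<\epsilon_n\le\theta_d-\eta$. By (2) and (3), this event has probability tending to one. ∎

The first assertion is Theorem 2 of [1]. The second is Theorem 3 of [1], which assumes the stronger condition $n\epsilon_n^2\to\infty$.

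### 4.2 Sharpness, and a false step in the original proof

The proof of (iii) in [1] opens with the estimate
$$\|\widehat M_k\widehat M_k^*-\widehat M_kM_k^*\|_{\mathcal S}=O_p(n^{-1}),\tag{6}$$
which it calls crucial. One example shows both that (6) is false and that the rate in (iii) is exact.

**Proposition.** *There is a model satisfying C1–C4 of [1], with $d=p=1$ and $\bar Y=\mu=0$, in which (6) fails and $n\widehat\theta_2$ converges in distribution to $\chi_1^2$.*

*Proof.* Let $(\xi_t)$ be the stationary Markov chain on $\{\pm1\}$ that keeps its sign with probability $3/4$. Let $(e_t)$ be independent fair signs, independent of $(\xi_t)$. For orthonormal $\varphi,\zeta\in H$, put $X_t=\xi_t\varphi$ and $\varepsilon_t=e_t\zeta$.

The chain $(\xi_t,e_t)$ has the uniform stationary law on four states. Its $l$-step transition probability from $(\xi,e)$ to $(\xi',e')$ is $\frac14(1+2^{-l}\xi\xi')$. The Markov property then gives $\psi(l)\le2^{-l}$. Thus C1–C4 hold, with $M_1=\frac12\varphi\otimes\varphi$ and $\theta_1=\frac14$.

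In the basis $(\varphi,\zeta)$ of the plane containing the data, write
$$\widehat M_1=\begin{pmatrix}a&b\\ b'&c\end{pmatrix},\qquad a=\frac1N\sum_{t=1}^N\xi_t\xi_{t+1},\qquad c=\frac1N\sum_{t=1}^Ne_te_{t+1}.$$
By (2), $b$ and $b'$ are $O_p(n^{-1/2})$. The products $\xi_t\xi_{t+1}$ are i.i.d. with mean $1/2$ and variance $3/4$. The products $e_te_{t+1}$ are i.i.d. fair signs. The central limit theorem gives
$$\sqrt n\,(a-\tfrac12)\Rightarrow\mathcal N(0,\tfrac34),\qquad \sqrt n\,c\Rightarrow\mathcal N(0,1).$$
It follows that
$$\sqrt n\,\big\langle\varphi,(\widehat M_1\widehat M_1^*-\widehat M_1M_1^*)\varphi\big\rangle=\sqrt n\,\{a(a-\tfrac12)+b^2\}\Rightarrow\mathcal N(0,\tfrac3{16}).$$
Under (6) this limit would be zero, so (6) fails.

Taking determinants in the plane gives $\widehat\theta_1\widehat\theta_2=(ac-bb')^2$. Both $\widehat\theta_1$ and $a^2$ tend to $1/4$ in probability, and $bb'=O_p(n^{-1})$. Hence $n\widehat\theta_2\Rightarrow\chi_1^2$. ∎

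In this example, if $n\epsilon_n$ is bounded along a subsequence, then $P(\widehat d>1)$ does not tend to zero. So the condition $n\epsilon_n\to\infty$ in the corollary cannot be weakened in general.
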